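\documentclass[10pt,leqno]{amsart}
\usepackage{amssymb,amsthm,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\g{\mathfrak{g}}
\def\cS{\mathcal{S}}
\def\cF{\mathcal{F}}
\def\cH{\mathcal{H}}
\def\noop#1{\Vert #1\Vert_{\rm op}}

\begin{document}

\title[A short proof of the Ludwig--M\"uller theorem]
{A short proof of uniqueness for Schr\"odinger equations on 2-step nilpotent Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a simply connected nilpotent Lie group of step 2 with horizontal vector fields $V_1,\dots,V_m$, and let $L=\sum a_{jk}V_jV_k$ with $(a_{jk})$ real and symmetric. Ludwig and M\"uller proved that a non-zero solution of $\partial_tw=iLw$ cannot have strong Gaussian type decay at two different times. We give a short proof of their theorem. After a Fourier transform in the central variable, the first non-zero Taylor coefficient at frequency $0$ evolves by a constant coefficient equation on $\R^m$, to which Hardy's theorem applies. No formula for $e^{itL}$ is needed, and one argument covers all groups and all matrices.
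\end{abstract}
\maketitle

\section{Introduction}

In \cite{LM}, Ludwig and M\"uller established a Hardy type uniqueness theorem for Schr\"odinger equations on arbitrary step two nilpotent Lie groups (Theorem \ref{main} below). The case of the sub-Laplacian is due to Ben Sa\"{\i}d and Thangavelu \cite{ST} on the Heisenberg group, and to these authors and Dogga \cite{STD} on $H$-type groups. The proof in \cite{LM} has three stages. Explicit twisted convolution kernels settle the case of a Moore--Wolf group and an invertible coefficient matrix. A perturbation within Howe's oscillator semigroup then removes the condition on the matrix, and an embedding into a larger group removes the condition on the group.

In this note we replace all three stages by one limiting argument. The idea is as follows. The integral of a solution over the central variable solves a Euclidean Schr\"odinger equation, but it may well be zero. Formally, each higher moment in the central variable solves the same equation, up to source terms made of lower moments. The \emph{first non-zero moment} should therefore be a free Euclidean solution with Gaussian decay at two times, which Hardy's theorem forbids. To make this rigorous we need only that the propagator is unitary, commutes with central translations, and tends to the Euclidean propagator at small central frequencies.

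\subsection{The uncertainty principle}

We write $\hat h(\xi)=\int h(x)e^{-ix\cdot\xi}\,dx$. The only uncertainty principle that we use is Hardy's theorem on the line \cite{Hardy}.

\begin{theorem}\label{Hardy}
Let $\alpha,\beta>0$ with $\alpha\beta>1/4$. If a measurable function $h$ on $\R$ satisfies $|h(y)|\le Ce^{-\alpha y^2}$ and $|\hat h(\eta)|\le Ce^{-\beta\eta^2}$, then $h=0$.
\end{theorem}

\begin{remark}\label{line}
We recall its dynamical form (see \cite{Ch}, \cite{EKPV} and the survey \cite{FM}). Let $a,b>0$, $\tau\in\R$ and $\psi=e^{i\tau\partial_y^2}\phi$. \emph{If $|\phi(y)|\le Ce^{-y^2/4a}$, $|\psi(y)|\le Ce^{-y^2/4b}$ and $ab<\tau^2$, then $\phi=0$.} To see this, put $h(y)=e^{iy^2/4\tau}\phi(y)$. Then
\[
\psi(y)=(4\pi i\tau)^{-1/2}\int_\R e^{i(y-z)^2/4\tau}\phi(z)\,dz
=(4\pi i\tau)^{-1/2}e^{iy^2/4\tau}\,\hat h(y/2\tau),
\]
so Theorem \ref{Hardy} applies to $h$ with $\alpha=1/4a$ and $\beta=\tau^2/b$.
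\end{remark}

Several related results have appeared since \cite{LM}. On $H$-type groups, Fern\'andez-Bertolin, Jaming and P\'erez-Esteva \cite{FJP} treat the sub-Laplacian with a potential, and with less central decay at one of the two times, by appealing to a Hardy theorem for magnetic Schr\"odinger equations. Bhowmik, Ray and Sen \cite{BRS} and Jaming and Ghosh \cite{JG} use explicit kernels to transfer other uncertainty principles to Moore--Wolf groups and to the Heisenberg group, respectively. Cordero, Giacchi and Malinnikova \cite{CGM} prove Hardy's theorem for metaplectic operators, degenerate ones included. Their result could be applied at each small central frequency in place of the case distinctions of \cite{LM}, but it rests on the metaplectic representation and on an integral formula for degenerate metaplectic operators. All these approaches need an uncertainty principle at non-zero central frequencies. Ours needs one only at frequency zero.

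Two of our ingredients come from the earlier proofs. The use of analyticity in the central frequency goes back to \cite{ST}, and the reduction to an eigendirection in Corollary \ref{flat} follows \cite[Section 2.1]{LM}. The step that appears to be new is Proposition \ref{transfer}, in which we divide by the order of vanishing and pass to the limit.

\subsection{Step two nilpotent Lie groups}

Let $\g=\g_1\oplus\g_2$ be a finite dimensional real Lie algebra in which $\g_2=[\g,\g]$ is central. Fix a basis $V_1,\dots,V_m$ of $\g_1$ and a basis of $\g_2$. They identify $G=\exp\g$ with $\R^m\times\R^l$, the product being
\[
(x,u)\cdot(y,v)=\big(x+y,\;u+v+\tfrac12[x,y]\big).
\]
Haar measure is Lebesgue measure, and $|\cdot|$ denotes the Euclidean norm in these coordinates. As left-invariant vector fields,
\begin{equation}\label{fields}
V_j=\partial_{x_j}+c_j(x)\cdot\nabla_u,\qquad c_j(x):=\tfrac12[x,V_j]\in\R^l .
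\end{equation}
For a real symmetric $m\times m$ matrix $A=(a_{jk})$, with Euclidean operator norm $\noop A$, put
\[
L_A:=\sum_{j,k=1}^m a_{jk}V_jV_k,\qquad
\Delta_A:=\sum_{j,k=1}^m a_{jk}\partial_{x_j}\partial_{x_k}.
\]
The operator $L_A$ is essentially self-adjoint on the Schwartz space $\cS=\cS(\R^m\times\R^l)$; the standard proof is recalled in Remark \ref{sa}. As in \cite{LM}, the solution of
\begin{equation}\label{schr}
\partial_tw=iL_Aw,\qquad w(0,\cdot)=f\in L^2(G),
\end{equation}
is $w(t,\cdot)=e^{itL_A}f$. We shall prove the main result of \cite{LM}:

\begin{theorem}[Ludwig--M\"uller]\label{main}
Let $a,b,\delta,C>0$ and $T\in\R\setminus\{0\}$, and suppose that the solution $w$ of \eqref{schr} satisfies
\[
|w(0,(x,u))|\le Ce^{-\frac{|x|^2}{4a}}e^{-\delta|u|},\qquad
|w(T,(x,u))|\le Ce^{-\frac{|x|^2}{4b}}e^{-\delta|u|}
\]
on $G$. If $ab<\noop A^2T^2$, then $w\equiv0$.
\end{theorem}

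Pointwise bounds are understood almost everywhere, and different occurrences of $C$ may stand for different constants.

\section{Proof of Theorem \ref{main}}

\subsection{Preliminaries}

We start with the abelian version of the theorem, a consequence of Remark \ref{line}.

\begin{corollary}\label{flat}
Let $\phi\in L^2(\R^m)$ and $\psi=e^{iT\Delta_A}\phi$ satisfy $|\phi(x)|\le Ce^{-|x|^2/4a}$ and $|\psi(x)|\le Ce^{-|x|^2/4b}$, where $a,b>0$. If $ab<\noop A^2T^2$, then $\phi=0$.
\end{corollary}

\begin{proof}
After an orthogonal change of variables, $A\xi\cdot\xi=\lambda\xi_1^2+A'\xi'\cdot\xi'$ with $|\lambda|=\noop A$, where $\xi=(\xi_1,\xi')$. Fix $\xi'$, put
\[
\phi_{\xi'}(y):=\int_{\R^{m-1}}\phi(y,x')e^{-ix'\cdot\xi'}\,dx',
\]
and define $\psi_{\xi'}$ in the same way. These functions are bounded by $Ce^{-y^2/4a}$ and $Ce^{-y^2/4b}$, respectively. The identity $\hat\psi(\xi)=e^{-iTA\xi\cdot\xi}\hat\phi(\xi)$ holds for every $\xi$, both sides being continuous, and so
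\[
\psi_{\xi'}=e^{-iTA'\xi'\cdot\xi'}\,e^{i\lambda T\partial_y^2}\phi_{\xi'}.
\]
Remark \ref{line} with $\tau=\lambda T$ gives $\phi_{\xi'}=0$. Since $\xi'$ was arbitrary, $\hat\phi=0$.
\end{proof}

\subsection{The limit of small central frequencies}

Let $\cH:=L^2(\R^m\times\R^l,dx\,d\mu)$. For $r>0$ consider the rescaled partial Fourier transform
\[
\cF_rf(x,\mu):=\int_{\R^l}f(x,u)e^{-ir\mu\cdot u}\,du .
\]
It is a constant multiple of a unitary map from $L^2(G)$ onto $\cH$, and it maps $\cS$ onto $\cS$. Hence $H_r:=\cF_rL_A\cF_r^{-1}$ is self-adjoint on $\cH$, its domain contains $\cS$, and
\begin{equation}\label{intertwine}
e^{iTH_r}\cF_r=\cF_re^{iTL_A}.
\end{equation}
By \eqref{fields}, on $\cS$ we have
\begin{equation}\label{Hr}
H_r=\sum_{j,k}a_{jk}\big(\partial_{x_j}+ir\mu\cdot c_j(x)\big)\big(\partial_{x_k}+ir\mu\cdot c_k(x)\big)=H_0+rP+r^2Q .
\end{equation}
Here $H_0$ is the operator $\Delta_A$, acting on $\cH$ in the variable $x$, and $P,Q$ are differential operators with polynomial coefficients which do not depend on $r$.

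\begin{lemma}\label{limit}
{\rm (a)} For $r>0$ and $\chi\in C_c^\infty(\R^l)$, the operator $e^{iTH_r}$ commutes with multiplication by $\chi(\mu)$.

{\rm (b)} For every $\Psi\in\cH$, we have $e^{iTH_r}\Psi\to e^{iTH_0}\Psi$ in $\cH$ as $r\to0$.
\end{lemma}

\begin{proof}
(a) The translations $u\mapsto u+v$ preserve $\cS$ and commute with $L_A$, hence with $e^{iTL_A}$. By \eqref{intertwine}, $e^{iTH_r}$ commutes with multiplication by each character $e^{ir\mu\cdot v}$, $v\in\R^l$. By Fourier inversion, $\chi$ is an absolutely convergent integral of these characters.

(b) This is the usual Duhamel argument. As all the operators are unitary, we may assume that $\Psi\in\cS$. Then $\Psi_t:=e^{itH_0}\Psi$ is a smooth curve in $\cS$, because $e^{itH_0}$ is the Fourier multiplier $e^{-itA\xi\cdot\xi}$. We integrate the identity $\frac{d}{dt}(e^{-itH_r}\Psi_t)=ie^{-itH_r}(H_0-H_r)\Psi_t$ from $0$ to $T$ and use \eqref{Hr} to obtain
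\[
\|e^{iTH_r}\Psi-\Psi_T\|=\|\Psi-e^{-iTH_r}\Psi_T\|
\le|T|\sup_{|t|\le|T|}\|(rP+r^2Q)\Psi_t\|=O(r).\qedhere
\]
\end{proof}

\subsection{The reduction to the abelian case}

The next proposition contains the main step. The Gaussian form of the bounds plays no role in it.

\begin{proposition}\label{transfer}
Let $\delta>0$ and $0\le p,q\in L^2(\R^m)$. Suppose that $0\ne f\in L^2(G)$ and $g:=e^{iTL_A}f$ satisfy
\[
|f(x,u)|\le p(x)e^{-\delta|u|},\qquad |g(x,u)|\le q(x)e^{-\delta|u|}.
\]
Then there is a function $0\ne\phi\in L^2(\R^m)$ with $|\phi|\le Cp$ and $|e^{iT\Delta_A}\phi|\le Cq$.
\end{proposition}

\begin{proof}
Choose $0\le\chi\in C_c^\infty(\R^l)$ supported in $\{|\mu|\le\delta/2\}$ and equal to $1$ near $0$. For $n\ge0$ put
\[
f_n(x,\mu):=\frac{\chi(\mu)}{n!}\int_{\R^l}(-i\mu\cdot u)^nf(x,u)\,du,
\]
and define $g_n$ in the same way. On the support of $\chi$ we have $\sum_n|\mu\cdot u|^n/n!\le e^{\delta|u|/2}$. Therefore
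\begin{equation}\label{major}
\sum_{n\ge0}|f_n(x,\mu)|\le C\chi(\mu)p(x),\qquad
\sum_{n\ge0}|g_n(x,\mu)|\le C\chi(\mu)q(x),
\end{equation}
where both right-hand sides lie in $\cH$, and
\begin{equation}\label{series}
\chi\cF_rf=\sum_{n\ge0}r^nf_n,\qquad \chi\cF_rg=\sum_{n\ge0}r^ng_n,\qquad 0<r\le1 .
\end{equation}

Not all the $f_n$ are zero in $\cH$. Otherwise \eqref{series} would show that, for almost every $x$, the function $\mu\mapsto\cF_1f(x,\mu)$ vanishes on a neighbourhood of $0$ in $\R^l$. This function is holomorphic for $|\operatorname{Im}\mu|<\delta$, so it would vanish identically, and $f$ would be $0$.

Let $d$ be the least index with $(f_d,g_d)\ne(0,0)$. By \eqref{major} and \eqref{series},
\[
r^{-d}\chi\cF_rf=f_d+O(r),\qquad r^{-d}\chi\cF_rg=g_d+O(r)
\]
in the norm of $\cH$. On the other hand, \eqref{intertwine} and Lemma \ref{limit}(a) give
\[
e^{iTH_r}\big(r^{-d}\chi\cF_rf\big)=r^{-d}\chi\cF_rg .
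\]
Since $e^{iTH_r}$ is unitary, it follows that $\|e^{iTH_r}f_d-g_d\|=O(r)$. We let $r\to0$ and conclude from Lemma \ref{limit}(b) that
\[
e^{iTH_0}f_d=g_d .
\]
In particular $f_d\neq0$, by the choice of $d$. As $H_0$ acts in $x$ alone, $e^{iT\Delta_A}f_d(\cdot,\mu)=g_d(\cdot,\mu)$ for almost every $\mu$. In view of \eqref{major}, the function $\phi:=f_d(\cdot,\mu)$ thus has the required properties for all $\mu$ in a set of positive measure.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $f=w(0,\cdot)$ were non-zero, Proposition \ref{transfer} with $p(x)=Ce^{-|x|^2/4a}$ and $q(x)=Ce^{-|x|^2/4b}$ would produce a function $\phi$ contradicting Corollary \ref{flat}. So $f=0$, and $w\equiv0$.
\end{proof}

\begin{remark}\label{sa}
For completeness we verify that $L_A$ is essentially self-adjoint on $\cS$, as the notation $e^{itL_A}$ presupposes. It suffices to consider the symmetric operator $H_1$ given on $\cS$ by \eqref{Hr}. Nelson's theorem \cite[Theorem X.39]{RS} states that a symmetric operator $H$ is essentially self-adjoint if it has a dense set of analytic vectors, that is, of vectors $\Psi$ with $\sum_n s^n\|H^n\Psi\|/n!<\infty$ for some $s>0$.

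Fix $R>0$. Let $E_N\subset\cS$ consist of the sums $\sum_{|\alpha|\le N}h_\alpha(x)\chi_\alpha(\mu)$, where the $h_\alpha$ are the Hermite functions and the $\chi_\alpha$ are smooth and supported in $\{|\mu|\le R\}$. The operators $x_j$ and $\partial_{x_j}$ map $E_N$ to $E_{N+1}$ with norm at most $\sqrt{2(N+1)}$. Since the $c_j$ are linear, $H_1$ maps $E_N$ to $E_{N+2}$ with norm at most $C_R(N+2)$. Hence
\[
\|H_1^n\Psi\|\le\big(C_R(N+2)\big)^n\,n!\,\|\Psi\|,\qquad\Psi\in E_N .
\]
These vectors are analytic, and they form a dense subset of $\cH$ as $N$ and $R$ vary.

It also follows that any $w\in C^1(\R,L^2(G))$ which solves \eqref{schr} in the sense of distributions takes its values in the domain of $(L_A|_{\cS})^*=L_A$, and therefore equals $e^{itL_A}f$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{ST} S. Ben Sa\"{\i}d, S. Thangavelu. Uniqueness of solutions to the Schr\"odinger equation on the Heisenberg group. arXiv:1006.5310.

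\bibitem{STD} S. Ben Sa\"{\i}d, S. Thangavelu, V. N. Dogga. Uniqueness of solutions to Schr\"odinger equations on $H$-type groups. J. Aust. Math. Soc. 95 (2013), 297--314.

\bibitem{BRS} M. Bhowmik, S. K. Ray, S. Sen. Around uncertainty principles of Ingham-type on $\R^n$, $\mathbb T^n$ and two step nilpotent Lie groups. arXiv:1605.09616.

\bibitem{Ch} S. Chanillo. Uniqueness of solutions to Schr\"odinger equations on complex semi-simple Lie groups. Proc. Indian Acad. Sci. Math. Sci. 117 (2007), 325--331.

\bibitem{CGM} E. Cordero, G. Giacchi, E. Malinnikova. Hardy's uncertainty principle for Schr\"odinger equations with quadratic Hamiltonians. arXiv:2410.13818.

\bibitem{EKPV} L. Escauriaza, C. E. Kenig, G. Ponce, L. Vega. On uniqueness properties of solutions of Schr\"odinger equations. Comm. Partial Differential Equations 31 (2006), 1811--1823.

\bibitem{FJP} A. Fern\'andez-Bertolin, P. Jaming, S. P\'erez-Esteva. An uncertainty principle for solutions of the Schr\"odinger equation on $H$-type groups. arXiv:1810.10212.

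\bibitem{FM} A. Fern\'andez-Bertolin, E. Malinnikova. Dynamical versions of Hardy's uncertainty principle: a survey. Bull. Amer. Math. Soc. 58 (2021), 357--375.

\bibitem{Hardy} G. H. Hardy. A theorem concerning Fourier transforms. J. London Math. Soc. 8 (1933), 227--231.

\bibitem{JG} P. Jaming, S. Ghosh. Uncertainty principle for solutions of the Schr\"odinger equation on the Heisenberg group. arXiv:2502.14411.

\bibitem{LM} J. Ludwig, D. M\"uller. Uniqueness of solutions to Schr\"odinger equations on 2-step nilpotent Lie groups. Proc. Amer. Math. Soc. 142 (2014), 2101--2118; arXiv:1207.4652.

\bibitem{RS} M. Reed, B. Simon. Methods of modern mathematical physics II: Fourier analysis, self-adjointness. Academic Press, New York, 1975.

\end{thebibliography}
\end{document}
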